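\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Length surfaces as inverse limits]{Length surfaces as inverse limits\\ of Minkowski polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

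\begin{abstract}
We show that a compact surface with an arbitrary length metric is an inverse limit, along $1$-Lipschitz maps, of two-dimensional polyhedra with normed simplices. This answers a question of Burago. In higher dimensions the statement fails: every compact connected smooth manifold of dimension at least three has a length metric that is not an inverse limit of such polyhedra of bounded dimension. The main tool is a deformation theorem with Lipschitz constant $1+\eps$ for Lipschitz surfaces in finite-dimensional normed spaces.
\end{abstract}

\maketitle

\section{Overview}

A {\em Minkowski polyhedron} is a length space with a finite triangulation in which each simplex is isometric to a simplex of some normed space. Consider a sequence
$$P_0\longleftarrow P_1\longleftarrow P_2\longleftarrow\cdots$$
of Minkowski polyhedra and {\em short}, i.e., $1$-Lipschitz, maps $\varphi_m:P_{m+1}\to P_m$. Its {\em inverse limit} is the set of sequences $(q_m)$ with $\varphi_m(q_{m+1})=q_m$, with the distance
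$$d\big((q_m),(q'_m)\big):=\lim_{m\to\infty}d_{P_m}(q_m,q'_m).$$
Following Petrunin \cite{Petrunin}, a compact metric space is {\em pro-Minkowski of rank $\leq n$} if it is isometric to such a limit with $\dim P_m\leq n$ for all $m$. These spaces are always length spaces. They are the ones that can be approximated from below by piecewise Finsler spaces of dimension at most $n$.

Our main goal is to prove that every length metric on a compact surface is pro-Minkowski of rank $\leq2$. The metric is only required to induce the topology of the surface. In particular, its Hausdorff dimension may be infinite.

It is then natural to ask about other dimensions. We show that the analogous statement is false for manifolds of dimension three or more, even if one allows polyhedra of any bounded dimension.

The last part of the paper contains the analytic result on which the theorem for surfaces rests. In any finite-dimensional normed space, a Lipschitz image of a square can be pushed into a two-dimensional polyhedron by an almost short map that is close to the identity.

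\section{Old and new results}

Approximation from below is the mechanism that extends Nash's embedding theorem to singular metrics. We write $\mathbb E^k$ for the $k$-dimensional Euclidean space.

\begin{theorem}[Le Donne \cite{LeDonne}]\label{LD}
Suppose that a distance $d$ on a smooth $n$-manifold $M$ induces the manifold topology and is the limit of a nondecreasing sequence of Riemannian distances. Then $(M,d)$ has an embedding into $\mathbb E^{2n+1}$ that preserves the length of every curve.
\end{theorem}

Its proof builds on work of Petrunin, who described what can be approximated from below by polyhedra with Euclidean simplices. The corresponding embedding theorem is due to Minemyer \cite{Minemyer}.

\begin{theorem}[Petrunin \cite{Petrunin}]
The inverse limits of Euclidean polyhedra of dimension $\leq n$ are exactly the compact metric spaces that have an intrinsic isometry into $\mathbb E^n$.
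\end{theorem}

A disc in a non-Euclidean normed plane is not of this kind. One may hope that norms are the only obstruction, so that an arbitrary length metric is, in the sense of monotone limits, no more general than a Finsler one. The underlying space has to be allowed to vary: Burago, Ivanov, and Shoenthal \cite{BIS} constructed a length metric on the disc that is not a nondecreasing limit of Finsler metrics on the disc. The following two questions appear in \cite[Section 5]{Petrunin}, where the problem is attributed to D.~Burago and is named as the original motivation for that paper.

\begin{question}\label{Qgeneral}
Is every compact length space of covering dimension $n$ pro-Minkowski of rank $\leq n$?
\end{question}

\begin{question}\label{Qdisc}
Is every length space homeomorphic to the closed disc pro-Minkowski of rank $\leq2$?
\end{question}

It is observed in \cite{Petrunin} that every compact length space is an inverse limit of Minkowski polyhedra whose dimensions tend to infinity. The closest later results that we know are the following. Ntalampekos and Romney \cite{NR} approximate length surfaces by polyhedral surfaces in the Gromov--Hausdorff sense, with control on the area, but their approximating maps need not be short. J\o rgensen and Lang \cite{JL} show that planar geodesic spaces have Nagata dimension at most $2$. This gives maps to two-dimensional complexes at every scale, but only with the loss of a multiplicative constant.

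Our first result answers Question \ref{Qdisc} in the affirmative.

\begin{theorem}[Surfaces]\label{main}
Let $X$ be a compact length space that is homeomorphic to a subset of a closed surface. Then $X$ is pro-Minkowski of rank $\leq2$. In particular, this holds for every length metric on a compact surface, with or without boundary.
\end{theorem}

The answer to Question \ref{Qgeneral} is negative for every $n\geq 1$, and for manifolds it is negative as soon as $n\geq3$.

\begin{theorem}[Other dimensions]\label{negative}
For every $n\geq1$ there is a compact length space of covering dimension $n$ that is not pro-Minkowski of any finite rank. If $n\geq3$, it can be chosen homeomorphic to any given compact connected smooth $n$-manifold.
\end{theorem}

From now on all normed spaces are finite-dimensional, unless stated otherwise. A {\em $2$-polyhedron} in a normed space $W$ is a finite union of simplices of dimension at most $2$. If it is connected, it is a Minkowski polyhedron for its path distance, and this distance is biLipschitz equivalent to the one of $W$. A {\em Lipschitz square} in $W$ is the image of a Lipschitz map $[0,1]^2\to W$.

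\begin{theorem}[Deformation]\label{deformation}
Let $Z$ be a Lipschitz square in a normed space $W$, and let $\eps>0$. Then there is a $(1+\eps)$-Lipschitz map $g:W\to W$, moving each point by at most $\eps$, such that $g(Z)$ is contained in a $2$-polyhedron.
\end{theorem}

The classical Federer--Fleming projection also pushes $Z$ into a $2$-polyhedron. The point of Theorem \ref{deformation} is the constant $1+\eps$, for an arbitrary norm.

The proof of Theorem \ref{main} follows the scheme of Le Donne's proof of Theorem \ref{LD}. There one exhausts the distance by an increasing sequence of better ones, and corrects a short map infinitely many times. Each correction takes place in a tubular neighborhood of the previous image, so thin that it contains almost no shortcuts. In our setting the Riemannian distances are replaced by pseudodistances made of differences of distance functions, and the Nash--Kuiper step is replaced by Theorem \ref{deformation}. As in the Lipschitz embedding theorem of \cite{LeDonne}, each step first appends new coordinates to the current map and then lowers the dimension. The retractions of the tubular neighborhoods become the maps $\varphi_m$.

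Several other ideas are borrowed. Differences of distance functions were studied by Lassas and Saksala \cite{LS}. The crossing argument in Proposition \ref{tame} has precedents, for points on the boundary of a disc, in the work of Ivanov \cite{Ivanov} and of Li and Parter \cite{LP}. The collapsing of planar sets of small measure is treated in \cite{ACP}. G\'asp\'ar \cite{Gaspar1,Gaspar2} brought proximal maps into that subject and used them to solve Laczkovich's problem in all dimensions. Our Euclidean starting point, Proposition \ref{collapse}, belongs to his circle of results. We include a short proof of it but claim no novelty for it. To pass from the Euclidean norm to a general one we use Blackwell's approachability strategy \cite{Blackwell}. The outcome, Proposition \ref{nuclear}, is related in spirit to the work of Gennaioli and Rindler on the vanishing mass conjecture \cite{GR}.

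\subsection{Organization of the paper}
In Section \ref{Existence} we study differences of distance functions on a surface, construct tubular neighborhoods of $2$-polyhedra, and deduce Theorem \ref{main} from Theorem \ref{deformation}. Section \ref{More} contains the examples of Theorem \ref{negative}. Section \ref{Deformations}, which is independent of the previous two, contains the proof of Theorem \ref{deformation}.

\section{Existence of the inverse system}\label{Existence}

\subsection{Preliminaries}
Throughout this section $(X,d)$ is a compact length space, topologically embedded in a closed connected surface $\Sigma$. Fix a dense sequence $p_1,p_2,\dots$ in $X$. For $N\geq4$ set
$$F_N(x):=\big(d(x,p_i)\big)_{i\leq N},\qquad
\Phi_N(x):=\Big(\frac{d(x,p_i)-d(x,p_j)}2\Big)_{i,j\leq N}\in\ell_\infty^{N^2},$$
and
$$d_N(x,y):=\norm{\Phi_N(x)-\Phi_N(y)}_\infty=\tfrac12\osc\big(F_N(x)-F_N(y)\big),$$
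where $\osc w:=\max_i w_i-\min_i w_i$. We have $d_N\leq d_{N+1}\leq d$, and $d_N(p_i,p_j)=d(p_i,p_j)$ for $i,j\leq N$. Hence $d_N\to d$ uniformly.

\begin{definition}[Tame map]
A map from $X$ to a metric space is {\em tame} if it is Lipschitz with respect to $d_N$ for some $N$.
\end{definition}

The next proposition is the only place where the surface is used.

\begin{proposition}\label{tame}
The image of a tame map from $X$ to a normed space is contained in a Lipschitz square.
\end{proposition}

\begin{proof}
Fix $N$ and write $F=F_N$. Given a cyclic order on $\{1,\dots,N\}$, call $w\in\R^N$ {\em unimodal} if
\begin{equation}\label{unimodal}
\min\{w_j,w_l\}\leq\max\{w_i,w_k\}
\end{equation}
whenever $i,j,k,l$ are distinct and in cyclic order.

We claim that $X$ can be colored with finitely many colors, each carrying a cyclic order, so that $F(x)-F(y)$ is unimodal for that order whenever $x$ and $y$ have the same color. By Tychonoff's theorem, it is enough to color each finite subset $Y\subset X$ from a finite palette that does not depend on $Y$.

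There is a finite graph $G\subset X$ that contains a geodesic between any two points of $Y\cup\{p_1,\dots,p_N\}$. Indeed, suppose that the union of the geodesics $\sigma_1,\dots,\sigma_q$ is a finite graph, and let $\gamma$ be another geodesic. Replace the part of $\gamma$ between its first and last points on $\sigma_1$ by a subarc of $\sigma_1$. Do the same with $\sigma_2$ on each of the remaining original arcs of $\gamma$, and so on. The result is a geodesic made of finitely many arcs, each of which lies in the graph or meets it at most at its endpoints. Adding it gives again a finite graph.

Give the edges of $G$ their lengths. After a homeomorphism of $\Sigma$, we may regard $G$ as piecewise linear. Attach at each $p_i$, inside $\Sigma$, a new edge of length $1$ with a free end $q_i$. The distance in the new graph, still called $G$, satisfies $d_G(x,q_i)=d(x,p_i)+1$ for $x\in Y$. For each $i$, remove from $\Sigma$ a small open disc whose closure meets $G$ only at the boundary point $q_i$. We get a surface $\Sigma'\supset G$ with $q_i\in\partial\Sigma'$, whose topological type depends only on $\Sigma$ and $N$.

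For $x\in Y$, choose a tree $T_x\subset G$ that is a union of shortest paths from $x$ to $q_1,\dots,q_N$. A regular neighborhood of $T_x$ in $\Sigma'$ is a disc with all the $q_i$ on its boundary. Orienting this boundary gives a cyclic order. Let $\alpha_x^{ij}$ be the path in $T_x$ from $q_i$ to $q_j$. Fix $x_0\in Y$ and a basis of $H_1(\Sigma';\Z/2)$. We color $x$ by its cyclic order together with the classes
$$[\alpha_x^{ij}+\alpha_{x_0}^{ij}]\in H_1(\Sigma';\Z/2),\qquad i<j.$$
This palette is finite and independent of $Y$.

Let $x$ and $y$ have the same color, and let $i,j,k,l$ be in cyclic order. The paths $\alpha_x^{ik}$ and $\alpha_x^{jl}$ lie in a disc and have interlaced endpoints on its boundary, so their intersection number mod $2$ is $1$. The cycle $\alpha_x^{jl}+\alpha_y^{jl}$ is homologous to zero, so its intersection number with $\alpha_x^{ik}$, whose ends are on $\partial\Sigma'$, is $0$. Therefore $\alpha_x^{ik}$ meets $\alpha_y^{jl}$. A common point lies on a shortest path from $x$ to $q_a$ and on one from $y$ to $q_b$, for some $a\in\{i,k\}$ and $b\in\{j,l\}$. Exchanging the final parts of these two paths, we get
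$$d_G(x,q_b)+d_G(y,q_a)\leq d_G(x,q_a)+d_G(y,q_b).$$
For $w=F(x)-F(y)$ this says that $w_b\leq w_a$. So \eqref{unimodal} holds, and the claim is proved.

Now fix a cyclic order. Let $\zeta_1,\dots,\zeta_N\in\R^2$ be the vertices of a regular polygon centered at $0$, labeled according to that order, and set $L(w):=\sum w_i\zeta_i$. Let $w\neq0$ be unimodal with $\sum w_i=0$. By \eqref{unimodal}, the set $\{i:w_i>0\}$ is a nonempty proper cyclic interval. Hence some affine function $a$ on $\R^2$ is positive at the corresponding vertices and negative at the other ones. Then $\sum w_i\,a(\zeta_i)>0$, which forces $L(w)\neq0$. The unimodal vectors form a closed cone that is invariant under adding constants, and $L$ vanishes on constants. By compactness there is $C$ such that
$$\osc w\leq C|L(w)|\qquad\text{for all unimodal }w.$$

Consequently, if $f$ is Lipschitz for $d_N$, then on each color class $f(x)$ is a Lipschitz function of $L(F(x))$, which ranges in a bounded subset of $\R^2$. Translate these finitely many planar sets to positive mutual distances. We obtain a Lipschitz map from a bounded planar set onto $f(X)$, and we extend it, one coordinate at a time, to a square.
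\end{proof}

The following lemma is our substitute for the control on tubular neighborhoods in \cite{LeDonne}. A plane in a normed space need not be the image of a projection of norm close to one, so we first have to change the ambient space.

\begin{lemma}[Tubular neighborhoods]\label{tubular}
Let $P$ be a connected $2$-polyhedron in a normed space $W_0$, with its path distance $d_P$, and let $\eps>0$. Then there are a normed space $W_1$, a $(1+\eps)$-Lipschitz map $\iota:(P,d_P)\to W_1$, an open set $U\supset\iota(P)$, and a continuous map $r:U\to P$ that does not increase the lengths of curves, such that
$$d_P\big(r(\iota(y)),y\big)\leq\eps,\qquad\forall y\in P.$$
\end{lemma}

\begin{proof}
It suffices to get the factor $1+O(\eps)$ for both $\iota$ and $r$, and the bound $O(\eps)$ for the displacement, since we may rescale the norm of $W_1$. A {\em cutoff at scale $t_0$} is a smooth function $\beta:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[t_0,\infty)$, and satisfies $t|\beta'(t)|\leq\eps$. Cutoffs exist at every scale. Triangulate $P$, and let $\sigma_x$ denote the smallest simplex containing $x$.

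We first collapse a neighborhood of the $1$-skeleton. With a cutoff $\beta_0$ at a sufficiently small scale, set
$$R_0(y):=y+\sum_{v\text{ vertex}}\beta_0(\norm{y-v})\,(v-y).$$
This map sends each simplex into itself and is $(1+\eps)$-Lipschitz on it. For some $t_1>0$, it is constant on the open $t_1$-ball around each vertex.

For each edge $e$, let $\chi_e$ be a smooth function on the line of $e$, with values in $[0,1]$ and compact support in the interior of $e$, that equals $1$ at the points of $e$ at distance at least $t_1/2$ from the ends. If $e$ is a side of a triangle $\sigma$, the Hahn--Banach theorem gives a short affine projection $c_{\sigma e}$ of the plane of $\sigma$ onto the line of $e$. For $y\in\sigma$ set
$$R_1(y):=y+\sum_{e\subset\sigma}\chi_e(c_{\sigma e}y)\,\beta_1(\norm{y-c_{\sigma e}y})\,(c_{\sigma e}y-y),$$
and let $R_1$ be the identity on the $1$-skeleton. If the scale of the cutoff $\beta_1$ is small enough, the three terms have disjoint supports and vanish on $\partial\sigma$, and $R_1$ is a $(1+3\eps)$-Lipschitz map of $\sigma$ into itself.

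The map $R:=R_0\circ R_1$ preserves each simplex, is $(1+O(\eps))$-Lipschitz on it, and moves points by at most $\eps$ if the scales are small. Near each $x\in P$ we define a map $c_x$ with values in $\sigma_x$. It is the constant $x$ if $\sigma_x$ is a vertex, and the identity if $\sigma_x$ is a triangle. If $\sigma_x$ is an edge $e$, it is the identity on $e$ and equals $c_{\sigma e}$ on each triangle $\sigma\supset e$. In all cases $c_x$ fixes $x$, is short on each simplex, and
\begin{equation}\label{Rc}
R\circ c_x=R\quad\text{near }x.
\end{equation}
Indeed, if $x$ is in the $1$-skeleton, then near $x$ either $R$ is constant or $R_1=c_x$.

Choose a ball $B(x,2t_x)\subset W_0$ that meets only simplices containing $\sigma_x$, and on whose intersection with $P$ the map $c_x$ satisfies \eqref{Rc} and takes values in the relative interior of $\sigma_x$. With a cutoff $\beta_x$ at scale $t_x$, set
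$$\iota_x(y):=\beta_x(\norm{y-x})\,(c_x(y)-x),$$
extended by zero. This is a $(1+\eps)$-Lipschitz map from $(P,d_P)$ to the linear subspace $V_x\subset W_0$ parallel to $\sigma_x$. Let $O_x$ be an open ball around $x$ on which the factor $\beta_x$ equals $1$.

Cover $P$ by $O_{x_1},\dots,O_{x_q}$. Take smooth functions $\lambda_j\geq0$, compactly supported in $O_{x_j}$, whose sum is $1$ near $P$. Give $W_1:=W_0\oplus V_{x_1}\oplus\dots\oplus V_{x_q}$ the maximum norm, and define
$$\iota(y):=\big(y,\iota_{x_1}(y),\dots,\iota_{x_q}(y)\big),\qquad
r(w_0,\dots,w_q):=\sum_j\lambda_j(w_0)\,R(x_j+w_j).$$
Fix $y\in P$ and let $w$ be close to $\iota(y)$. Only the indices with $y\in\supp\lambda_j$ contribute to $r(w)$. For these, $x_j+w_j$ is close to $c_{x_j}(y)$, hence lies in $\sigma_{x_j}$, and $\sigma_{x_j}$ is a face of $\sigma_y$. Thus $r(w)$ is well defined and lies in $\sigma_y$. Moreover,
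$$r(w)-R(y)=\sum_j\lambda_j(w_0)\big(R(x_j+w_j)-R(y)\big),$$
and by \eqref{Rc} each bracket vanishes at $w=\iota(y)$. So $r\circ\iota=R$. On a small enough ball around $\iota(y)$, the derivatives of the $\lambda_j$ contribute at most $\eps$ to the Lipschitz constant of $r$, which is therefore $1+O(\eps)$. We let $U$ be the union of these balls.
\end{proof}

\subsection{Proof of the theorem on surfaces}
We now prove Theorem \ref{main}, assuming Theorem \ref{deformation}. We build the inverse system, define a map $\Psi$ from $X$ to its limit, and check that $\Psi$ preserves distances and is onto.

\subsubsection{The construction of the system}
We construct connected $2$-polyhedra $P_m$, endowed with their path distances, tame maps $\psi_m:(X,d)\to P_m$ with Lipschitz constant strictly less than $1$, and short maps $\varphi_m:P_{m+1}\to P_m$. They will satisfy
\begin{align}
d_{P_{m+1}}(\psi_{m+1}(x),\psi_{m+1}(y))&\geq d(x,y)-2^{-m},&&\forall x,y\in X,\label{P1}\\
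d_{P_m}(\varphi_m(\psi_{m+1}(x)),\psi_m(x))&\leq2^{-m},&&\forall x\in X,\label{P2}\\
\dist(\varphi_m(q),\psi_m(X))&\leq2^{-m},&&\forall q\in P_{m+1}.\label{P3}
\end{align}

Let $P_0$ be a point, and suppose that $P_m$ and $\psi_m$ are given. Apply Lemma \ref{tubular} to $P_m$, with $\eps\leq2^{-m-1}$ so small that $\iota\circ\psi_m$ still has Lipschitz constant less than $1$. Choose $N$ and $t\in(0,1)$ with $t\,d_N\geq d-2^{-m-1}$. Give $W:=W_1\oplus\ell_\infty^{N^2}$ the maximum norm, let $\pi_1:W\to W_1$ be the projection, and set
$$f:=(\iota\circ\psi_m,\;t\,\Phi_N):X\to W.$$
The map $f$ is tame and has Lipschitz constant $\lambda<1$. Since $r$ is continuous and $\iota(P_m)$ is compact, there is $b\in(0,2^{-m-2})$ with $(1+b)\lambda<1$ such that, for $q\in W$ and $x\in X$,
\begin{equation}\label{thin}
\norm{q-f(x)}\leq2b\quad\Longrightarrow\quad \pi_1(q)\in U\ \text{ and }\ d_{P_m}\big(r(\pi_1(q)),\psi_m(x)\big)\leq2^{-m}.
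\end{equation}

By Proposition \ref{tame} and Theorem \ref{deformation}, there is a $(1+b)$-Lipschitz map $g:W\to W$, within $b$ of the identity, that takes $f(X)$ into a $2$-polyhedron. Set $\psi_{m+1}:=g\circ f$. Triangulate the polyhedron with mesh less than $b$, and let $P_{m+1}$ be the union of the simplices that meet $\psi_{m+1}(X)$. It is connected because $X$ is.

Since $X$ is a length space, $\psi_{m+1}$ is $(1+b)\lambda$-Lipschitz also for the path distance of $P_{m+1}$. It is tame, because that distance is biLipschitz equivalent to the one of $W$. Inequality \eqref{P1} follows from
$$\norm{\psi_{m+1}(x)-\psi_{m+1}(y)}\geq t\,d_N(x,y)-2b.$$
Every point of $P_{m+1}$ is within $2b$ of $f(X)$. So, by \eqref{thin}, the map $\varphi_m:=r\circ\pi_1$ is defined on $P_{m+1}$ and satisfies \eqref{P2} and \eqref{P3}. It does not increase lengths, hence it is short.

\subsubsection{The map $\Psi$ preserves distances}
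By \eqref{P2}, for fixed $m$ the maps $\varphi_m\circ\dots\circ\varphi_{k-1}\circ\psi_k$ converge uniformly, as $k\to\infty$, to a short map $\Psi_m:X\to P_m$. We have
\begin{equation}\label{limit}
\varphi_m\circ\Psi_{m+1}=\Psi_m\qquad\text{and}\qquad d_{P_m}(\Psi_m(x),\psi_m(x))\leq2^{1-m}.
\end{equation}
Thus $\Psi:=(\Psi_m)_m$ maps $X$ to the inverse limit. By \eqref{P1} and \eqref{limit},
$$\lim_{m\to\infty}d_{P_m}(\Psi_m(x),\Psi_m(y))=d(x,y).$$

\subsubsection{The map $\Psi$ is onto}
Let $(q_m)$ be a point of the inverse limit. By \eqref{P3} and \eqref{limit}, for each $k$ there is $x_k\in X$ with $d_{P_k}(q_k,\Psi_k(x_k))\leq3\cdot2^{-k}$. The maps $\varphi_m$ are short, so
$$d_{P_m}(q_m,\Psi_m(x_k))\leq3\cdot2^{-k},\qquad\forall m\leq k.$$
Any accumulation point $x$ of $(x_k)$ then satisfies $\Psi_m(x)=q_m$ for all $m$.
\qed

\section{Length spaces that are not pro-Minkowski}\label{More}

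\subsection{An obstruction}
The rank detects sets of positive measure, even totally disconnected ones. The underlying stability of such sets under Lipschitz perturbations is well known; compare \cite{Bate}.

\begin{proposition}\label{obstruction}
If $X$ is pro-Minkowski of rank $\leq k$, then no compact set $K\subset\R^{k+1}$ of positive measure has a biLipschitz embedding into $X$.
\end{proposition}

\begin{proof}
Suppose otherwise, and identify $K$ with its image. The coordinates $x\mapsto x_i$ are $L$-Lipschitz on $(K,d)$ for some $L$. By Dini's theorem, the projections $\Psi_m:X\to P_m$ decrease distances by at most $\eps_m$, where $\eps_m\to0$. Define $u_m:P_m\to\R^{k+1}$ by
$$(u_m)_i(q):=\min_{x\in K}\big(x_i+L\,d_{P_m}(\Psi_m(x),q)\big).$$
Its coordinates are $L$-Lipschitz, and $y_i-L\eps_m\leq(u_m)_i(\Psi_m(y))\leq y_i$ for $y\in K$.

So the maps $G_m:=u_m\circ\Psi_m|_K$ are uniformly Lipschitz and converge uniformly to the identity. Extending and truncating the coordinates of $G_m-\id$, we may assume that this holds on all of $\R^{k+1}$. The set $G_m(K)\subset u_m(P_m)$ is null, because $\dim P_m\leq k$. By the area formula, $\det DG_m=0$ almost everywhere on $K$. On the other hand, $\det DG_m\to1$ weakly-$*$ in $L^\infty$, by the weak continuity of Jacobians. This is a contradiction.
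\end{proof}

\subsection{The proof of Theorem \ref{negative}}
Let $C\subset[0,1]$ be a Cantor set of positive measure, and give $K:=\prod_{i\geq1}2^{-i}C$ the supremum distance $d_K$. This space is compact and zero-dimensional, and it contains a biLipschitz copy of $C^{k+1}$ for every $k$. By Proposition \ref{obstruction}, it is enough to embed $K$ in a biLipschitz way into length spaces of the required kinds.

Choose finite $2^{-j}$-dense sets $A_0\subset A_1\subset\dots$ in $K$. For each $j$ and each pair of distinct points $a,b\in A_j$ with $d_K(a,b)\leq3\cdot2^{-j}$, attach to $K$ a segment of length $d_K(a,b)$ from $a$ to $b$. The resulting metric space $Y$ is compact and contains $K$ isometrically. It has dimension one, by the countable sum theorem. If $x,y\in K$ and $2^{-j-1}<d_K(x,y)\leq2^{-j}$, then passing through the points of $A_j,A_{j+1},\dots$ nearest to $x$ and to $y$ gives a path from $x$ to $y$ of length at most $9\cdot2^{-j}$. So the path distance $d_Y$ is biLipschitz equivalent to the original distance on $Y$. Attaching a cube $[0,1]^n$ to $(Y,d_Y)$ at one point proves the first assertion.

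Now let $M$ be a compact connected smooth manifold of dimension at least $3$. By the Menger--N\"obeling theorem we may regard $Y$ as a topological subspace of $M$. It remains to extend $d_Y$ to a length metric on $M$. This is a theorem of Bing \cite{Bing}, and in our case the argument is brief.

Let $\rho$ be a Riemannian distance on $M$. Choose a continuous, concave, strictly increasing function $\Omega$ on $[0,\infty)$, of class $C^1$ on $(0,\infty)$, with $\Omega(0)=0$ and $d_Y\leq\Omega\circ\rho$ on $Y\times Y$. Measure the curves in $Y$ with $d_Y$. Measure the curves whose interior misses $Y$ with the conformal weight $\Omega'(\rho(\cdot,Y))$. Let $d$ be the length pseudodistance given by finite concatenations of such curves.

As $\Omega'$ is nonincreasing, a curve of the second kind from $x\in Y$ to $y$ has weighted length at least $\Omega(\rho(x,y))$. Hence $d=d_Y$ on $Y$. Near a point outside $Y$ the weight is bounded above and below by positive constants, so $d$ is a distance. Each $x\in M$ is at $d$-distance at most $\Omega(\rho(x,Y))$ from a $\rho$-nearest point of $Y$. Therefore the identity $(M,\rho)\to(M,d)$ is continuous, also at the points of $Y$. By compactness it is a homeomorphism.
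\qed

\section{Almost short deformations in normed spaces}\label{Deformations}

We identify $W$ with $\R^n$, and we assume $n\geq3$, since otherwise Theorem \ref{deformation} is trivial. The given norm is $\norm{\cdot}$. We write $|\cdot|$ for the Euclidean norm of vectors and for the norm of matrices associated with $\langle T,A\rangle:=\operatorname{tr}(T^tA)$. Balls are open and Euclidean, $\dist$ refers to $|\cdot|$, and $\cH^k$ is the Hausdorff measure. The letter $C$ denotes constants that depend only on $W$. We abbreviate `piecewise linear' to PL.

\subsection{Preliminaries}
We start with the Euclidean collapsing statement; compare \cite{ACP,Gaspar1,Gaspar2}.

\begin{proposition}\label{collapse}
Let $S\subset\R^m$ be a compact set whose measure is smaller than that of $B(0,\rho)$. Then there is a PL map $h:\R^m\to\R^m$ with $|h-\id|\leq\rho$ that takes a neighborhood of $S$ into a finite union of hyperplanes, and whose derivative is almost everywhere symmetric with $0\leq Dh\leq I$.
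\end{proposition}

\begin{proof}
Let $D$ be a closed ball containing the $2\rho$-neighborhood of $S$. Consider functions $w=\max\{0,\ell_1,\dots,\ell_k\}$, where $k\geq0$ and the $\ell_i$ are distinct affine functions with gradients $p_i\in B(0,\rho)$. Call $w$ {\em admissible} if it has such a representation in which
$$x\in D\ \text{ and }\ \ell_i(x)=w(x)\quad\Longrightarrow\quad x+p_i\notin S.$$
The maximum of two admissible functions is admissible.

We claim that some admissible function is positive on $D$. If not, the admissible functions are uniformly bounded on $D$. Their supremum $\bar w$ is then $\rho$-Lipschitz on $D$, and by compactness it is a uniform limit of admissible functions. For almost every $p\in B(0,\rho)$, the function $\bar w-\langle p,\cdot\rangle$ has a unique minimum point $x(p)$ in $D$, because the convex function $p\mapsto\max_D(\langle p,\cdot\rangle-\bar w)$ is differentiable almost everywhere.

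Suppose that $x(p)+p\notin S$. Let $\ell$ be the affine function with gradient $p$ that agrees with $\bar w$ at $x(p)$. For some $\eta>0$ we have $\bar w-\ell\geq3\eta$ on the compact set $\{x\in D:x+p\in S\}$. Take an admissible $w$ with $w>\bar w-\eta$ on $D$. Then $\max\{w,\ell+\eta\}$ is admissible and exceeds $\bar w$ at $x(p)$, which is absurd. So $x(p)+p\in S$ for almost every $p$.

By minimality $\langle x(p)-x(q),p-q\rangle\geq0$, so the map $p\mapsto x(p)+p$ does not decrease distances. Its inverse is a short map from a subset of $S$ onto almost all of $B(0,\rho)$. This contradicts the assumption on the measure of $S$ and proves the claim.

Let $w$ be admissible and positive on $D$. Let $h$ be its proximal map, i.e., $h(y)=x$ if and only if $y-x\in\partial w(x)$. This map is short, and it is the gradient of a convex function. It is PL since $w$ is, and $|h-\id|\leq\rho$. The compact sets $\{x+p_i:x\in D,\ \ell_i(x)=w(x)\}$ miss $S$. If $y$ is outside these sets and within $\rho$ of $S$, then $h(y)\in D$, and at least two of the $\ell_i$ must agree with $w$ at $h(y)$. So $h(y)$ lies on one of the hyperplanes $\{\ell_i=\ell_j\}$.
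\end{proof}

We shall use a standard fact on interpolation. If a continuous map is smooth on each closed simplex of a finite triangulation, then its PL interpolants on subdivisions of bounded shape and vanishing mesh converge to it uniformly, together with their first derivatives.

\begin{lemma}[Riemannian deformation]\label{riemannian}
Let $\gamma$ be a continuous Riemannian metric on an open set $U\subset\R^n$, let $S\subset U$ be compact with $\cH^3(S)=0$, and let $\eps>0$. Then there is a PL map $k:U\to U$, equal to the identity outside a compact set, such that $|k-\id|\leq\eps$, the map $k$ multiplies $\gamma$-lengths by at most $1+\eps$, and $k(S)$ lies in a $2$-polyhedron.
\end{lemma}

\begin{proof}
Suppose that $S$ lies in a union of $q$ affine $m$-planes, where $3\leq m\leq n$. We find a map as in the statement that takes $S$ into a finite union of $(m-1)$-planes. The lemma follows by doing so for $m=n,n-1,\dots,3$.

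Fix $\eps'>0$. For small $\rho$, cover $S$ by the balls of radius $\rho$ centered at the points of a maximal $\rho$-separated subset of $S$. Intersecting with the $q$ planes, write $S=S_1\cup\dots\cup S_l$, where $S_i$ is a compact subset of an $m$-plane $\Pi_i$ and of the closure of one of the balls, called $B_i$. Each point belongs to $3B_i$ for at most $Cq$ indices $i$. If $\rho$ is small, then $3B_i\subset U$, and on $3B_i$ the norm of $\gamma$ is within a factor $1+\eps'$ of the norm of a constant metric $\gamma_i$.

Split $\R^n=\Pi_i\times\Pi_i^\perp$ orthogonally for $\gamma_i$, and let $\rho_i>0$. On the first factor take the map given by Proposition \ref{collapse} for the null set $S_i$ and the radius $\rho_i$. On the second apply $t\mapsto\operatorname{sign}(t)\max\{|t|-\rho_i,0\}$ to each orthonormal coordinate. The product map $H_i$ is PL and short for $\gamma_i$, and it takes a neighborhood of $S_i$ in $\R^n$ into finitely many $(m-1)$-planes.

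Let $\chi_i$ be smooth, with values in $[0,1]$, equal to $1$ near $\overline{B_i}$, and compactly supported in $2B_i$. The Lipschitz constant of $\id+\chi_i(H_i-\id)$ for $\gamma_i$ tends to $1$ as $\rho_i\to0$. Interpolate this map on a fine subdivision of a triangulation adapted to $H_i$. For small $\rho_i$ we get a PL map $k_i$ that is the identity outside $2B_i$, equals $H_i$ near $S_i$, and multiplies $\gamma$-lengths by at most $(1+\eps')^3$. It takes a bounded neighborhood $U_i$ of $S_i$ into finitely many $(m-1)$-planes.

Choose $k_1,k_2,\dots,k_l$ in this order. Make their displacements so small that their sum is less than $\min\{\rho,\eps\}$ and that $k_{i+1}\circ\dots\circ k_l(S_i)\subset U_i$ for every $i$. Then $k:=k_1\circ\dots\circ k_l$ takes $S$ into finitely many $(m-1)$-planes. Near a point $x$, only the factors with $x\in3B_i$ act nontrivially. So $k$ multiplies $\gamma$-lengths by at most $(1+\eps')^{3Cq}$, which is less than $1+\eps$ for small $\eps'$.
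\end{proof}

\subsection{From the Euclidean norm to an arbitrary norm}
Fix a linear subspace $V\subset W$ of dimension $m\geq2$. We shall need the cases $m=2$ and $V=W$. Choose orthonormal coordinates in which $V=\R^m\times\{0\}$, and let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. For a bounded set $E$ put
$$\cC_V(E):=\inf\Big\{\sum_i r_i^2\;:\;E\subset\bigcup_iB(x_i,r_i),\ x_i\in V\Big\},\qquad
\delta_E(x):=\dist(x,\R^n\setminus E).$$
Projecting onto a $2$-plane and comparing areas, one sees that $\delta_E\leq\cC_V(E)^{1/2}$.

Let $\cN_V$ be the convex hull of the linear maps $W\to V$ of rank at most one that are short for $\norm{\cdot}$. We regard it as a compact convex set of $n\times n$ matrices. The aim of this subsection is the following statement.

\begin{proposition}\label{nuclear}
For every $\eps>0$ there is a constant $\Lambda$ with the following property. For every bounded open set $E\subset W$ there is a map $h:W\to W$ that is $(1+\eps)$-Lipschitz for $\norm{\cdot}$ and satisfies
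$$h(V)\subset V,\qquad|h-\id|\leq\Lambda\,\cC_V(E)^{1/2},\qquad\dist(Dh,\cN_V)\leq\eps\ \text{ a.e. on }E.$$
\end{proposition}

It is essential that $\Lambda$ does not depend on $E$. We prepare the proof with two lemmas. For a matrix $T$, let $s(T)$ be its distance from the set $\{ab^t:a\in\R^n,\ b\in V\}$. Consider the closed convex set of matrices
$$\cQ:=\big\{Q\;:\;\langle T,TQ\rangle\geq\tfrac12s(T)^2\ \text{ for all }T\big\}.$$

\begin{lemma}\label{field}
If $E$ is open and bounded and $\cC_V(E)<\rho^2$, then there is a $C$-Lipschitz map $v:\R^n\to\R^n$ with $|v|\leq C\rho$ and $v(V)\subset V$, such that $\pi^\perp v=\pi^\perp$ on $E$ and $Dv\in\cQ$ almost everywhere on $E$.
\end{lemma}

\begin{proof}
For $i<j\leq m$, let $\pi_{ij}$ be the projection onto the corresponding coordinate plane. The open set $\pi_{ij}(E)$ has smaller area than a disc of radius $\rho$. Exhaust it by compact sets, apply Proposition \ref{collapse} to each of them, and let $v_{ij}$ be a locally uniform limit of a subsequence of the maps $\id-h$. Closed convex conditions on the derivative pass to weak-$*$ limits. Hence $|v_{ij}|\leq\rho$, the derivative $Dv_{ij}$ is symmetric with $0\leq Dv_{ij}\leq I$, and its trace is at least $1$ almost everywhere on $\pi_{ij}(E)$.

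Let $c$ be the nearest point projection onto $\overline{B(0,\rho)}$, and set
$$v:=\sum_{i<j\leq m}v_{ij}\circ\pi_{ij}+c\circ\pi^\perp.$$
Since $|\pi^\perp x|<\rho$ on $E$, only the last assertion needs a proof.

Let $T$ have columns $t_1,\dots,t_n$, and let $\mu_{ij}$ be the smaller singular value of the matrix with columns $t_i,t_j$. At almost every point of $E$ we have, for all $T$,
$$\langle T,T\,Dv\rangle\geq\sum_{i<j\leq m}\mu_{ij}^2+\sum_{j>m}|t_j|^2.$$
Let $t_i$ be the longest among $t_1,\dots,t_m$, and let $j\leq m$, $j\ne i$. The two singular values of $(t_i,t_j)$ have product $|t_i|\dist(t_j,\R t_i)$, and the larger one is at most $\sqrt2\,|t_i|$. So $\mu_{ij}^2\geq\frac12\dist(t_j,\R t_i)^2$. This concludes the proof, because
$$s(T)^2\leq\sum_{j\leq m}\dist(t_j,\R t_i)^2+\sum_{j>m}|t_j|^2.\qedhere$$
\end{proof}

The second lemma localizes and regularizes this vector field.

\begin{lemma}\label{enlarge}
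For all $\tau,\eta\in(0,1)$ there is a constant $M$ with the following property. For every nonempty bounded open set $E$ there are a bounded open set $E'\supset E$ with $\cC_V(E')\leq M\,\cC_V(E)$ and a $C$-Lipschitz map $v:\R^n\to\R^n$ such that
\begin{enumerate}
\item $v(V)\subset V$ and $|v|\leq\eta\,\delta_{E'}$ everywhere;
\item on $E$ the map $v$ is smooth, and
$$\pi^\perp v=\pi^\perp,\qquad\dist(Dv,\cQ)\leq\tau,\qquad|D^2v|\leq\frac{C}{\tau\,\delta_E}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $E$ by balls $B(x_i,r_i)$ that meet $E$, with $x_i\in V$ and $\sum r_i^2\leq2\,\cC_V(E)$. Let $\mu$ be the sum of the point masses $r_i^2$ at the points $x_i$. For a small $\theta\in(0,1/3)$, let $E'$ be the union of all balls $B(x,r)$ with $x\in V$ and $\mu(B(x,r))>\theta^2r^2$. This set is bounded and contains each $B(x_i,r_i/\theta)$. The $5r$-covering lemma gives $\cC_V(E')\leq50\,\theta^{-2}\cC_V(E)$.

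Let $x\in E'$ and $\delta:=\delta_{E'}(x)$. If $B(x_i,r_i)$ meets $B(x,\delta)$, then
$$r_i/\theta\leq\delta_{E'}(x_i)\leq2\delta+r_i,$$
so $r_i\leq\delta$ and $x_i\in B(x,2\delta)$. In that case $B(x_i,4\delta)$ contains $B(x,2\delta)$, hence it is not contained in $E'$, and its $\mu$-measure is at most $16\theta^2\delta^2$. It follows that
\begin{equation}\label{sparse}
\cC_V\big(E\cap B(x,\delta_{E'}(x))\big)\leq16\,\theta^2\delta_{E'}(x)^2,\qquad\forall x\in E'.
\end{equation}

Take a Whitney partition of unity $\{\phi_a\}$ on $E'$. Thus $\phi_a$ is supported in $B(y_a,\delta_a/2)$, where $\delta_a:=\delta_{E'}(y_a)$, the supports have overlap at most $C$, and $|D\phi_a|\leq C/\delta_a$. By \eqref{sparse}, Lemma \ref{field} applies to $E\cap B(y_a,\delta_a)$ with $\rho=5\theta\delta_a$, and gives a map $v_a$. Set $u:=\sum\phi_av_a$ on $E'$ and $u:=0$ elsewhere. Then $|u|\leq C\theta\,\delta_{E'}$, and $Du$ differs from $\sum\phi_aDv_a$ by at most $C\theta$. So $u$ is $C$-Lipschitz and $u(V)\subset V$. On $E$ we have $\pi^\perp u=\pi^\perp$ and, almost everywhere, $\dist(Du,\cQ)\leq C\theta$.

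It remains to smooth $u$ on $E$. Let $\Delta$ be a regularized distance on $E$, see \cite[Chapter VI]{Stein}. It is smooth, with $\delta_E/C\leq\Delta\leq\delta_E$, $|D\Delta|\leq C$, and $|D^2\Delta|\leq C/\delta_E$. Let $u_r$ be the convolution of $u$ with a standard even mollifier supported in $B(0,r)$. As a function of $(x,r)$, it has first derivatives bounded by $C$ and second derivatives bounded by $C/r$. For $t\in(0,1)$ set $v(x):=u_{t\Delta(x)}(x)$ on $E$, and $v:=u$ elsewhere.

Since $|v-u|\leq C\delta_E$, the map $v$ is $C$-Lipschitz on $\R^n$. At $x\in E$, the value $v(x)$ is an average of $u$ over a ball that is centered at $x$ and contained in $E$. Hence $|v|\leq C\theta\,\delta_{E'}$ and, the mollifier being even, $\pi^\perp v=\pi^\perp$ on $E$. In particular $v(V)\subset V$. The matrix $Dv(x)$ is within $Ct$ of an average of $Du$ over the same ball, hence within $C(t+\theta)$ of $\cQ$. Finally, $|D^2v|\leq C/(t\delta_E)$. We take $t=\tau/C$ with $C$ large, and then $\theta$ small in terms of $\tau$ and $\eta$.
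\end{proof}

\begin{proof}[Proof of Proposition \ref{nuclear}]
We may assume that $E$ is nonempty. Let $\nu(T):=\max\{\langle T,A\rangle:A\in\cN_V\}$. If $T=ab^t$ with $b\in V$, then by the Hahn--Banach theorem some $A\in\cN_V$ fixes $b$, and so $\langle T,I\rangle=\langle T,A\rangle\leq\nu(T)$. Both $\langle T,I\rangle$ and $\nu(T)$ are $C$-Lipschitz in $T$. Therefore
$$\langle T,I\rangle-\nu(T)\leq C\,s(T)\qquad\text{for every }T.$$
Fix a large integer $K$, and set $\tau:=K^{-2}$ and $k:=K^4$. If $|T|\leq1$ and $\dist(Q,\cQ)\leq\tau$, then
\begin{equation}\label{response}
\langle T,I-KTQ\rangle-\nu(T)\leq C\,s(T)-\tfrac K2s(T)^2+K\tau\leq C/K.
\end{equation}

Let $\eta\in(0,1)$, to be chosen in terms of $K$ and $W$ only. Applying Lemma \ref{enlarge} $k$ times, we get sets
$$E=E_k\subset E_{k-1}\subset\dots\subset E_0$$
and maps $v_1,\dots,v_k$, where $v_j$ belongs to the pair $E_j\subset E_{j-1}$. We define matrix fields $S_j,D_j,T_j$ on $E_j$ by recursion. Set $S_0=D_0=T_0=0$ and
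$$S_j:=S_{j-1}+I-K\,T_{j-1}Dv_j.$$
Let $D_j$ be the difference between $S_j$ and its nearest point in $j\,\cN_V$, and let $T_j:=D_j/\max\{1,|D_j|\}$.

We first estimate $D_j$. At a given point of $E_j$, choose $A\in\cN_V$ with $\langle T_{j-1},A\rangle=\nu(T_{j-1})$. Since $(j-1)\cN_V+\cN_V=j\,\cN_V$, inequality \eqref{response} gives
\begin{align*}
|D_j|^2&\leq|D_{j-1}+I-K\,T_{j-1}Dv_j-A|^2\\
&\leq|D_{j-1}|^2+\frac CK\max\{1,|D_{j-1}|\}+CK^2
\leq\Big(|D_{j-1}|+\frac CK\Big)^2+CK^2.
\end{align*}
By induction $|D_j|\leq Cj/K+CK\sqrt j$. As $k=K^4$, we get
\begin{equation}\label{approach}
\dist\Big(\frac{S_j}k,\frac jk\,\cN_V\Big)\leq\frac CK\quad\text{on }E_j,\qquad0\leq j\leq k.
\end{equation}

Next, $T_j$ is a $1$-Lipschitz function of $S_j$, and $\delta_{E_j}\leq\delta_{E_{j-1}}$. By induction and the bound on $D^2v_j$, the field $T_j$ is locally Lipschitz on $E_j$, and its derivative is bounded by $C_K/\delta_{E_j}$. The constant $C_K$ depends on $K$ and $W$, but not on $\eta$ or $E$. We choose $\eta$ so that $C_K\eta\leq K^{-2}$.

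Recall that $|v_j|\leq\eta\,\delta_{E_{j-1}}$. So the product $T_{j-1}v_j$, extended by zero outside $E_{j-1}$, is Lipschitz on $\R^n$. Its derivative is within $CK^{-2}$ of $T_{j-1}Dv_j$ almost everywhere on $E_{j-1}$, and it vanishes almost everywhere outside $E_{j-1}$. Define
$$h:=\id-\frac Kk\sum_{j=1}^kT_{j-1}v_j.$$
Almost everywhere outside $E_0$ we have $Dh=I$. Put $E_{k+1}:=\emptyset$ and let $0\leq j\leq k$. Almost everywhere on $E_j\setminus E_{j+1}$, the terms of index greater than $j+1$ do not contribute to $Dh$, and the term of index $j+1$, if present, contributes at most $CK/k$. Therefore
$$\Big|Dh-\frac{S_j}k-\Big(1-\frac jk\Big)I\Big|\leq\frac CK\qquad\text{a.e. on }E_j\setminus E_{j+1}.$$
By \eqref{approach}, $Dh$ is almost everywhere within $C/K$ of the convex hull of $\cN_V\cup\{I\}$, and all the elements of this convex hull are short for $\norm{\cdot}$. On $E=E_k$ it is almost everywhere within $C/K$ of $\cN_V$. For large $K$, this gives the Lipschitz bound and the required property of $Dh$.

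The matrices that preserve $V$ form an algebra. It contains $I$ and $\cN_V$, and it contains $Dv_j(x)$ for $x\in E_j$, because $\pi^\perp v_j=\pi^\perp$ there. By induction it contains all the values of $S_j$, $D_j$, and $T_j$. Since $v_j(V)\subset V$, we conclude that $h(V)\subset V$. Finally,
$$|h-\id|\leq K\,\delta_{E_0}\leq K\,\cC_V(E_0)^{1/2}\leq KM^{k/2}\,\cC_V(E)^{1/2}.\qedhere$$
\end{proof}

\subsection{The proof of the Deformation Theorem \ref{deformation}}
We use Proposition \ref{nuclear} twice. With $V$ a plane, it allows us to flatten most of $Z$. With $V=W$, it reduces the rest of the problem to Lemma \ref{riemannian}. It is enough to prove the theorem, and the next lemma, for small $\eps$ and with $C\eps$ in place of $\eps$.

\begin{lemma}[Flattening]\label{flatten}
Let $Z\subset W$ be a Lipschitz square, let $V$ be a two-dimensional subspace, and let $\eps>0$. Then there are $s>0$ and a map $g:W\to W$, which is $(1+\eps)$-Lipschitz for $\norm{\cdot}$ and within $\eps$ of the identity, that takes
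$$Z_s:=\{x\in Z:|\pi^\perp x|\leq s\}$$
into $V$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image of the Lebesgue measure of the square under a Lipschitz parametrization of $Z$. There is $c>0$ such that $\mu(B(x,r))\geq c\,r^2$ for all $x\in Z$ and $r\leq1$. For $s<1$ consider the open set
$$E:=\bigcup_{x\in Z_s\setminus V}B\big(\pi x,3|\pi^\perp x|\big).$$
Select a disjoint family of these balls whose dilates by $5$ cover $E$. The ball associated with $x$ contains $B(x,|\pi^\perp x|)$, which lies in the set $\{0<|\pi^\perp|<2s\}$. Hence
$$\cC_V(E)\leq225\,c^{-1}\mu\big(\{0<|\pi^\perp|<2s\}\big),$$
and the right-hand side tends to $0$ with $s$. Fix $s$ so small that the map $h$ given by Proposition \ref{nuclear} for $E$ and $\eps$ is within $\eps$ of the identity.

The map $u:=\pi^\perp h$ vanishes on $V$. Since the elements of $\cN_V$ take values in $V$, we have $|Du|\leq\eps$ almost everywhere on $E$. So $u$ is $\eps$-Lipschitz on each of the balls that define $E$. In particular, $|u(x)|\leq\eps|\pi^\perp x|$ for $x\in Z_s$.

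Let $x,x'\in Z_s$ be distinct, with $|\pi^\perp x'|\leq|\pi^\perp x|$. If $|x-x'|\leq|\pi^\perp x|$, then both points lie in the ball associated with $x$. Otherwise $|u(x)|+|u(x')|\leq2\eps|x-x'|$. Thus $u|_{Z_s}$ is $2\eps$-Lipschitz and bounded by $\eps$. Extend it to a map $\bar u$ on $W$ whose Lipschitz constant and supremum are at most $C\eps$. The map $g:=h-\bar u$ equals $\pi h$ on $Z_s$, and it has the required properties.
\end{proof}

\subsubsection{Most of $Z$ is sent into a polyhedron}
Let $\Lambda$ be the constant of Proposition \ref{nuclear} for $V=W$ and the given $\eps$. The set $Z$ has finite $\cH^2$-measure. Up to an $\cH^2$-null set, it is covered by countably many $C^1$ surfaces \cite[3.2.29]{Federer}. So for every $a>0$ there are disjoint compact sets $K_1,\dots,K_l\subset Z$ with
$$\cH^2\big(Z\setminus(K_1\cup\dots\cup K_l)\big)<a,$$
such that each $K_i$ lies in the graph of an $\eps$-Lipschitz map $\phi_i:V_i\to V_i^\perp$, where $V_i$ is a two-dimensional subspace.

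Let $\pi_i$ be the orthogonal projection onto $V_i$. Let $\phi_i'$ be the PL interpolant of $\phi_i$ on a fine triangulation of $V_i$ by right isosceles triangles, which is $2\eps$-Lipschitz. The maps
$$\Theta_i:=\id-\phi_i\circ\pi_i\qquad\text{and}\qquad\Theta_i':=\id+\phi_i'\circ\pi_i$$
are $(1+C\eps)$-Lipschitz for $\norm{\cdot}$, and $\Theta_i(K_i)\subset V_i$. Apply Lemma \ref{flatten} to the Lipschitz square $\Theta_i(Z)$ and the plane $V_i$, with a parameter smaller than $\eps$, and call $\bar g_i$ the resulting map. Then $g_i:=\Theta_i'\circ\bar g_i\circ\Theta_i$ is $(1+C\eps)$-Lipschitz, and it takes a neighborhood of $K_i$ in $Z$ into the graph of $\phi_i'$. By decreasing the mesh and the parameter, we can make $g_i$ as close to the identity as we wish.

Fix smooth functions $\chi_i:W\to[0,1]$ with disjoint compact supports and $\chi_i=1$ near $K_i$. If the $g_i$ are close enough to the identity, then
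$$G:=\id+\sum_i\chi_i\,(g_i-\id)$$
is $(1+C\eps)$-Lipschitz and within $\eps$ of the identity. It takes a relatively open set $O\subset Z$ that contains all the $K_i$ into a $2$-polyhedron $P$. The set $S:=G(Z\setminus O)$ is compact, and $\cH^2(S)\leq Ca$. Choosing $a$ small, we obtain
\begin{equation}\label{remainder}
G(Z)\subset P\cup S,\qquad\cH^3(S)=0,\qquad\cC_W(S)<(\eps/\Lambda)^2.
\end{equation}

\subsubsection{The remainder is sent into a polyhedron}
By \eqref{remainder}, $S$ has a bounded open neighborhood $E$ with $\cC_W(E)<(\eps/\Lambda)^2$. Apply Proposition \ref{nuclear} with $V=W$, and mollify the resulting map at a small scale. We get a smooth $(1+\eps)$-Lipschitz map $h$, within $C\eps$ of the identity and with bounded second derivatives, such that $\dist(Dh,\cN_W)\leq\eps$ on $S$. The set $\cN_W$ is a convex neighborhood of $0$ in the space of matrices. So $Dh\in(1+C\eps)\,\cN_W$ on $S$.

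Every $A\in\cN_W$ has the form $A\xi=\sum t_i\ell_i(\xi)u_i$, where the $t_i$ are convex weights, $\norm{u_i}\leq1$, and the $\ell_i$ are short linear functionals. Hence
$$\norm{A\xi}^2\leq\sum t_i\,\ell_i(\xi)^2\leq\norm{\xi}^2,$$
and the middle term is a quadratic form. Thus for each $x\in S$ there is a scalar product $\gamma$ such that
\begin{equation}\label{sandwich}
\norm{Dh(x)\xi}<|\xi|_\gamma\leq(1+C\eps)\norm{\xi},\qquad\forall\xi\neq0.
\end{equation}
The same $\gamma$ works at all points near $x$, and the condition is convex in $\gamma$. A partition of unity gives a continuous Riemannian metric $\gamma$ that satisfies \eqref{sandwich} on the closure of a bounded open set $U\supset S$.

Let $H$ be the PL interpolant of $h$ on a sufficiently fine standard triangulation of $\R^n$. It is $(1+2\eps)$-Lipschitz and within $C\eps$ of the identity. The first inequality in \eqref{sandwich} is strict on the compact set $\overline U$. So, for every curve $c$ in $U$, the $\norm{\cdot}$-length of $H\circ c$ is at most the $\gamma$-length of $c$.

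Let $k$ be given by Lemma \ref{riemannian} for $U$, $\gamma$, and $S$, and extend it by the identity to $W$. For every curve $c$ in $U$, the lengths satisfy
$$L_{\norm{\cdot}}(H\circ k\circ c)\leq L_\gamma(k\circ c)\leq(1+\eps)L_\gamma(c)\leq(1+C\eps)L_{\norm{\cdot}}(c).$$
Outside a compact subset of $U$ we have $H\circ k=H$. So the PL map $H\circ k$ is locally, and hence globally, $(1+C\eps)$-Lipschitz.

Finally set $g:=H\circ k\circ G$. This map is $(1+C\eps)$-Lipschitz and within $C\eps$ of the identity. By \eqref{remainder},
$$g(Z)\subset H(k(P))\cup H(k(S)),$$
and both sets on the right lie in $2$-polyhedra. This proves Theorem \ref{deformation}, and with it Theorem \ref{main}.
\qed

\end{document}
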